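\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sZ}{\mathscr{Z}}

\title[The structure of coefficient-vanishing results]{The structure of coefficient-vanishing results associated with theta products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many products of theta functions have coefficients that vanish along an arithmetic progression whose modulus divides their bases. We prove a structure theorem for all such results, with any number of factors and any such modulus, prime or composite. For each shape of product, all but finitely many results belong to two-parameter families. Moreover, vanishing occurs if and only if a group of commuting reflections of the summation indices reduces it to a fixed finite list of identities. The proof combines the o-minimality of Riemann's theta function with a Jordan algebra arising from Poisson summation. We also confirm a conjecture of Chern and Tang.

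\smallskip
\noindent\textbf{2020MSC}. 11F27, 11B65, 11E45, 03C64.
\end{abstract}

\maketitle

\section{Introduction}

Let $G(q)=\sum_n g_nq^n$ be a Laurent series and let $\bH_M(G(q)):=\sum_n g_{Mn}q^{Mn}$ be the huffing operator. The relation $\bH_M(q^{-w}G(q))=0$ says that $g_{Mn+w}=0$ for all $n$. We are concerned with such relations when $G$ is built from Ramanujan's theta series
\[
f(a,b):=\sum_{n\in\Z}a^{n(n+1)/2}b^{n(n-1)/2}.
\]

The subject began with the quotients studied by Richmond and Szekeres \cite{RS}, Andrews and Bressoud \cite{AB}, and Alladi and Gordon \cite{AG}. Much of the recent work concerns products. Hirschhorn \cite{Hir} found two vanishing progressions modulo $5$ for $f(q,q^4)f(-q,-q^9)^3$. Further examples were given by Tang \cite{T1,T2}, Baruah and Kaur \cite{BK}, Mc Laughlin \cite{McL} and Liu \cite{Liu}. Chern and Tang \cite{CT} organized many of the known examples into eleven families with free parameters. They expand the theta powers and then cancel terms in pairs by changes of summation indices. More recently, Daniels, Huber, McLaughlin and Ye \cite{D1,D2} treated products of two quintuple products modulo every prime $p\equiv1\pmod 4$, and their second proof uses lattice involutions.

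These works give sufficient conditions. Results in the opposite direction have been confined to special families, such as the quotients of modulus five in \cite{CT5}. Chern and Tang expressed the hope that their approach would lead to a general theory. Such a theory should explain why isolated examples extend to families, whether anything other than a change of indices can cause vanishing, and where the moduli come from. We address these three questions for arbitrary theta products. As in the works just cited on products, the modulus is assumed to divide the bases.

\begin{theorem}\label{th:family}
For every $K\ge1$ there is a positive integer $d=d(K)$ with the following property. Let $N_1,\ldots,N_K$ be positive multiples of $M$, let $a_i\in\Z$ and $\epsilon_i,\epsilon_i'\in\{\pm1\}$, and suppose that
\[
\bH_M\Big(q^{-w}\prod_{i=1}^K f\big(\epsilon_iq^{a_i},\epsilon_i'q^{N_i-a_i}\big)\Big)=0.
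\]
Then there are integers $j_1,\ldots,j_K$ such that, for all $\mu\ge1$ and all $k\equiv\mu\pmod d$ with $\gcd(k,M)=1$,
\[
\bH_M\Big(q^{-kw}\prod_{i=1}^K f\big(\epsilon_iq^{a_i'},\epsilon_i'q^{\mu N_i-a_i'}\big)\Big)=0,
\qquad a_i':=ka_i+\frac{\mu-k}{d}\,j_iN_i .
\]
\end{theorem}

The given relation is the member $k=\mu=1$. The vector $(a_i'/\mu N_i)_i$ takes infinitely many values modulo $1$ unless $a_i/N_i=j_i/d$ for every $i$. Once the ratios of the $N_i$ are fixed, this exception concerns only finitely many products, up to monomial factors and rescaling of $q$. In this sense there are only finitely many sporadic products.

To describe the cause of the vanishing, we allow more general series. A \emph{shape} is a pair $(Q,c)$, where $c:\Z^K\to\C$ is periodic modulo some $D\Z^K$, and $Q$ is a rational quadratic polynomial with positive definite Hessian $H$ that takes integer values on the support of $c$. For $N\ge1$ and $\ba\in\Z^K$, put
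\begin{equation}\label{eq:F}
F_{N,\ba}(q):=\sum_{n\in\Z^K}c(n)\,q^{NQ(n)+\ba\cdot n}.
\end{equation}
The choice $Q(n)=\sum_i d_i\binom{n_i}{2}$ gives the products $\prod_i f(\pm q^{a_i},\pm q^{d_iN-a_i})$. Quintuple products may also occur as factors, since
\[
\frac{f(-x^2,-y/x^2)f(-y,-y^2)}{f(-x,-y/x)}=\sum_{n\equiv0,1\ (\mathrm{mod}\ 3)}(-1)^{\lfloor n/3\rfloor}y^{n(n-1)/6}x^n .
\]
Thus the vanishing theorems of \cite{CT,D1,D2} all concern series \eqref{eq:F}, up to factors that are series in $q^M$.

Call a function $\psi$ on a rational vector space \emph{periodic} if it is supported on a lattice and invariant under a lattice of full rank. If the space has an inner product, call $\psi$ \emph{null} when $\sum_x\psi(x)q^{|x|^2}=0$ identically.

Give $V=\Q^K$ the inner product defined by $H$, and choose $\omega\in V$ so that the exponent in \eqref{eq:F} equals $\frac N2|n+\omega|^2$ plus a constant. For $M\mid N$ and $w\in\Z$, define
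\begin{equation}\label{eq:phi}
\begin{gathered}
\Lambda:=\{n\in\Z^K:\ba\cdot n\equiv0\ (\mathrm{mod}\ M)\},\\
\varphi(n+\omega):=c(n)\quad\text{if $n\in\Z^K$ and }\ba\cdot n\equiv w\ (\mathrm{mod}\ M),
\end{gathered}
\end{equation}
with $\varphi=0$ elsewhere. Then $\bH_M(q^{-w}F_{N,\ba})=0$ means that $\varphi$ is null. By the \emph{reflection along} a subspace we mean the isometry that is $-1$ on it and $+1$ on its orthogonal complement.

\begin{theorem}\label{th:main}
For every shape there is a finite set $\sE$ of null periodic functions on subspaces of $V$ such that, for all $N$, $\ba$, $w$ and $M\mid N$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\bH_M(q^{-w}F_{N,\ba}(q))=0$.
\item There is an orthogonal decomposition $V=U\oplus V_0\oplus V_1\oplus\cdots\oplus V_r$ such that, if $\Gamma\cong\{\pm1\}^r$ is generated by the reflections along $V_1,\ldots,V_r$, then for every $x\in V_0^\perp$ the function
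\begin{equation}\label{eq:fibre}
V_0\ni y\longmapsto\sum_{g\in\Gamma}\varphi(y+gx)
\end{equation}
belongs to $\sE$.
\end{enumerate}
\end{theorem}

The set $\sE$ does not depend on $N$, $\ba$, $M$ or $w$. So finitely many identities, together with sign changes of transformed summation indices, account for every vanishing result of the given shape. The next statement says that the finite list is needed only when the exponents satisfy a short linear relation. It also locates the modulus.

\begin{corollary}\label{coro:main}
For every shape there is a positive integer $C_0$ such that the following hold whenever $M\mid N$ and $\bH_M(q^{-w}F_{N,\ba})=0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $\ba\cdot n\equiv0\pmod N$ has no solution with $0<\max_i|n_i|\le C_0$. Then one may take $V_0=0$, so that $\sum_{g\in\Gamma}\varphi(gx)=0$ for all $x\in V$.
\item Suppose that $\gcd(a_1,\ldots,a_K,M)=1$ and that $\bH_{M'}(q^{-w}F_{N,\ba})\ne0$ for every proper divisor $M'$ of $M$. Then $C_0\,\ba^{\mathsf T}H^{-1}\ba$ is an integer divisible by $M$.
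\end{enumerate}
\end{corollary}

For a product with bases $q^{d_iN}$ we have $\ba^{\mathsf T}H^{-1}\ba=\sum_i a_i^2/d_i$. This equals $5/2$ for Hirschhorn's product.

A single sign-reversing isometry need not exist. We show in Section \ref{sec:example} that, for $2379\mid N$,
\begin{equation}\label{eq:example}
\bH_{2379}\Big(q^{-443}\prod_{a\in\{15,20,23,35\}}f(-q^a,-q^{N-a})\Big)=0,
\end{equation}
with three reflections each canceling a different part of the sum.

Finally, we settle the relation left open in \cite[Section 7]{CT}. It is the case $(A,B)=(2\ell+1,2m+2)$ of the following theorem.

\begin{theorem}\label{th:conj}
Let $A\ge1$ be odd, $B\ge0$, $\mu\ge1$ and $M=2A+3B$. For $\epsilon=\pm1$ and $\gcd(k,M)=1$,
\[
\bH_M\Bigg(q^{-(A+B)k}f\big({-q^{2k}},-q^{\mu M-2k}\big)^{A}
\bigg(\frac{f(-q^{2k},-q^{\mu M-2k})}{f(\epsilon q^k,\epsilon q^{\mu M-k})}\bigg)^{2B}\Bigg)=0.
\]
\end{theorem}

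\section{Outline}

Written with roots of unity, a vanishing result modulo $M$ is a linear relation among $M$ theta products, so its length grows with $M$. In the form \eqref{eq:phi}, however, it is the vanishing of one theta series on one coset of $\Lambda$. After passing to a reduced basis of $\Lambda$, the parameters $M$, $N$, $\ba$ and $w$ merely select a point on the zero locus of one of finitely many fixed combinations of Riemann theta functions. We therefore study null functions on arbitrary lattices.

For an integer matrix $S$, let $\delta(S)$ be the greatest common divisor of its cofactors.

\begin{theorem}\label{th:null}
Given $K,D\ge1$ and a finite set $\mathscr{C}\subset\C$, there is a positive integer $C$ with the following property. Let $V$ be a rational inner product space of dimension $K$, let $\Lambda\subset V$ be a lattice of full rank, and let $\xi\in V$. Let $\varphi:V\to\mathscr{C}$ be null, supported on $\xi+\Lambda$ and invariant under $D\Lambda$.

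Then there are an orthogonal decomposition $V=U\oplus V_1\oplus\cdots\oplus V_h$ and an index $0\le r\le h$ such that the following hold. Here $x_U$ and $x_i$ denote the components of $x$, and $\Lambda_i:=\Lambda\cap V_i$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $C\xi\in U+\Lambda$, and $Cx_i\in\Lambda_i$ for all $x\in\Lambda$ and all $i$.
\item For every $z\in V$, the values of $\varphi$ sum to zero on
\[
\{x:\ x_U=z_U,\quad x_i=\pm z_i\ \ (i\le r),\quad |x_i|=|z_i|\ \ (i>r)\}.
\]
\item If $i>r$ and the Gram matrix $S_i$ of $\Lambda_i$ is integral, then $\det S_i\le C\,\delta(S_i)^K$.
\end{enumerate}
\end{theorem}

For $u\in U$, the length $|x+u|$ is constant on each set in (ii). Hence
\begin{equation}\label{eq:translate}
x\mapsto\varphi(x-u)\quad\text{is null for every }u\in U.
\end{equation}
This produces the families in Theorem \ref{th:family}.

We construct $U$ in Section \ref{sec:families}. Two ideas there are borrowed from work on the Manin--Mumford conjecture. One is finiteness through o-minimality, as in Pila and Zannier \cite{PZ}. The other is Lang's use of multiples of a torsion point, as in Hindry \cite{Hin}.

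In Section \ref{sec:jordan} we vary the inner product on $U^\perp$. Poisson summation shows that a maximal linear space of inner products preserving nullity has a linear inverse. By an argument of Jensen \cite{Jen}, see also \cite{BES}, it is then a Jordan algebra. Its simple factors give the spaces $V_i$.

In Section \ref{sec:proof} we use the fact that $\Z^K/\Lambda$ is cyclic. This bounds $\delta(S_i)$, so by (iii) the factors with $i>r$ come from a finite list.

\section{Linear families of null theta series}\label{sec:families}

To prove Theorem \ref{th:null}, choose a Minkowski reduced basis of $\Lambda$. Then $V=\Q^K$ and $\Lambda=\Z^K$, the Gram matrix $S$ is reduced, and we may assume $\xi\in[0,1)^K$. There are finitely many choices for the function $c(n):=\varphi(n+\xi)$. We fix it in this section and the next, and extend it by zero outside $\Z^K$. The phrase \emph{finitely many possibilities} refers to a finite set depending only on $c$. We write $S[x]=x^{\mathsf T}Sx$.

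\subsection{A finite cover}

For a real positive definite $T$ and $\eta\in\R^K$, call $(T,\eta)$ a \emph{null pair} if
\[
\Theta(T,\eta;t):=\sum_{n\in\Z^K}c(n)e^{-\pi tT[n+\eta]}=0\qquad\text{for all }t>0.
\]
Equivalently, $c$ sums to zero on each level set of $n\mapsto T[n]+2n\cdot T\eta$.

A \emph{linear family} is a real linear space $W$ of pairs (symmetric matrix, vector), defined over $\Q$, such that $(T,T^{-1}b)$ is null whenever $(T,b)\in W$ and $T>0$. If $(T,\eta)$ is null, then $(T,T\eta)$ lies in a linear family. Indeed, take all $(T',b')$ for which $T'[n]+2n\cdot b'$ is constant on each of the level sets above. There are only countably many linear families.

We shall use the following observation several times.

\begin{lemma}\label{le:baire}
If a connected real analytic submanifold of $\R^n$ is covered by countably many linear subspaces, then it lies in one of them.
\end{lemma}

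\begin{proof}
By Baire's theorem, one of the subspaces contains a nonempty open part of the manifold. Apply the identity theorem to its defining equations.
\end{proof}

\begin{lemma}\label{le:cover}
There are linear families $W_1,\ldots,W_m$ whose union contains $(T,T\eta)$ for every null pair with $T$ Minkowski reduced and $\eta\in(-1,D)^K$.
\end{lemma}

\begin{proof}
Let $\mathfrak F$ be Siegel's fundamental set of degree $K$. Peterzil and Starchenko \cite[Theorem 1.3]{PS} proved that, for each $\beta\in\R^K$, the function
\[
\vartheta_\beta(z,\tau)=\sum_{n\in\Z^K}e^{\pi i\tau[n]+2\pi i\,n\cdot(z+\beta)}
\]
is definable in $\R_{\mathrm{an},\exp}$ on the set where $\tau\in\mathfrak F$ and $z$ lies in the fundamental parallelotope of $\Z^K+\tau\Z^K$.

Expand $c$ in a finite Fourier series. Up to a nonzero factor, $\Theta(T,\eta;t)$ is then a fixed linear combination of the values $\vartheta_\beta(itT\eta,itT)$. If $T$ is reduced, then $itT\in\mathfrak F$ for all large $t$. Vanishing for all large $t$ is equivalent to nullity. Hence the null pairs with $T$ reduced and $\eta\in[0,1)^K$ form a definable set. Applying this to finitely many translates of $c$, we see that the set of $(T,T\eta)$ in the statement is definable.

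By the analytic cell decomposition of van den Dries and Miller \cite{DM}, a set definable in $\R_{\mathrm{an},\exp}$ is a finite union of connected real analytic submanifolds. By Lemma \ref{le:baire}, each of ours lies in a linear family.
\end{proof}

\subsection{Multiples of a null pair}

\begin{lemma}\label{le:multiple}
Let $(S,\eta)$ be null, with $S$ rational and $\eta\in\ell^{-1}\Z^K$. If $s\equiv1\pmod D$ and $\gcd(s,\ell)=1$, then $(S,s\eta)$ is null.
\end{lemma}

\begin{proof}
We use the classical transformation law \cite[Proposition 2.1]{Shi}. It provides $\lambda>0$ and a multiple $R$ of $D\ell$ such that the series
\[
\theta_x(\tau)=\sum_{y\in x+D\Z^K}e^{\pi i\lambda\tau S[y]}\qquad(x\in\ell^{-1}\Z^K)
\]
satisfy $\theta_x(\gamma\tau)=\kappa(\gamma,\tau)\theta_{s'x}(\tau)$ whenever $\gamma\in\mathrm{SL}_2(\Z)$ is congruent to $\operatorname{diag}(s',s'^{-1})$ modulo $R$. The factor $\kappa$ is nonzero and independent of $x$.

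Choose $s'\equiv s\pmod{D\ell}$ coprime to $R$, and apply such a $\gamma$ to the identity $\sum_{n\bmod D}c(n)\theta_{n+\eta}=0$. Since $s'(n+\eta)\equiv n+s\eta\pmod{D\Z^K}$, the result follows.
\end{proof}

\subsection{The free directions}

We call a function null for a positive definite real form $T$ if it sums to zero on every level set of $T$.

\begin{proposition}\label{prop:free}
There are an $S$-orthogonal decomposition $\Q^K=U\oplus V'$ and a real linear space $W'$ of quadratic forms on $V'_\R$, defined over $\Q$ and containing $S|_{V'}$, with the following properties. Let $\xi'$ be the component of $\xi$ in $V'$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are finitely many possibilities for $(U,V',\xi',W')$.
\item For each $u\in U$, the periodic function $\psi_u(y):=c(u+y-\xi')$ on $V'$ is null for every positive definite $T\in W'$.
\end{enumerate}
\end{proposition}

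\begin{proof}
The set $Y:=\{\eta\in\R^K:(S,\eta)\text{ is null}\}$ is closed and invariant under $D\Z^K$. Call a maximal affine subspace of $Y$ a \emph{component}. The sets
\[
A_j:=\{\eta:(S,S\eta)\in W_j\}\qquad(1\le j\le m)
\]
are empty or rational affine subspaces of $Y$, and they cover $Y\cap(-1,D)^K$. So every component meeting this open box is one of the $A_j$. In particular, all components are rational, and there are at most $m$ of them modulo $D\Z^K$.

Let $A_j=\xi+U_\R$ be a component through $\xi$, and let $V'$ be the $S$-orthogonal complement of $U$. Put $B_j:=\{b:(0,b)\in W_j\}$. Then $SU_\R=B_j$, so $V'_\R$ is the annihilator of $B_j$. Thus $V'$ has finitely many possibilities.

Next we bound $U$. In the standard metric, the image of $A_j$ in $\R^K/D\Z^K$ has volume $D^{\dim U}\operatorname{covol}(U\cap\Z^K)$. This is also the total volume of the intersections of $[0,D)^K$ with the $D\Z^K$-translates of $A_j$. At most $m$ of these intersections are nonempty. The covolume is therefore bounded, which leaves finitely many possibilities for $U$.

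Let $\ell$ be the order of $\xi$ in $\Q^K/(U+\Z^K)$, and choose $\eta\in(\xi+U)\cap\ell^{-1}\Z^K$. Let $s\equiv1\pmod D$ be positive and coprime to $\ell$. Points with denominator coprime to $s$ are dense in $\eta+U_\R$. Hence $s\eta+U_\R\subset Y$ by Lemma \ref{le:multiple}.

This subspace is a component. Otherwise it would lie in a larger rational subspace of $Y$, and multiplying by an inverse of $s$ modulo $D\ell$ would enlarge $\eta+U_\R$ in the same way. Distinct classes of $s$ modulo $\ell$ give distinct components modulo $D\Z^K$. So $\#(\Z/\ell\Z)^\times\le mD$, and $\ell$ is bounded. The projection onto $V'$ along $U$ has finitely many possibilities, and $\xi\in[0,1)^K$. It follows that $\xi'$ has finitely many possibilities.

Consider the linear space of symmetric matrices $T$ for which $(T,T\xi')\in W_j$ and $U$ is $T$-orthogonal to $V'$. It contains $S$. Let $W'$ consist of the restrictions of its elements to $V'_\R$. Then (i) holds.

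If such a $T$ is positive definite, then $TU_\R=B_j$. So $(T,\xi'+v)$ is null for every $v\in U_\R$. Thus
\[
\sum_{u}e^{-\pi T[u+v]}\sum_{y\in V'}\psi_u(y)e^{-\pi T[y]}=0,
\]
where $u$ runs over the projection of $\Z^K$ to $U$. For all other $u$ we have $\psi_u=0$.

Multiply by $e^{\pi T[v]}$ and continue analytically to purely imaginary $v$. We obtain a vanishing Fourier series, so every inner sum is zero. This holds on a nonempty open set of forms in $W'$. By analyticity it holds on the whole positive definite cone of $W'$, which proves (ii).
\end{proof}

\section{Jordan algebras and the cancelation}\label{sec:jordan}

Fix one of the possibilities for $(U,V',\xi',W')$. Everything constructed in this section depends only on that choice. If $V'=0$, then $c=0$ and Theorem \ref{th:null} holds with $h=0$. We therefore assume $V'\ne0$, and use a basis of $V'$ to write forms as matrices.

\subsection{Inversion}

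Let $\sZ$ be the set of positive definite forms on $V'_\R$ for which every $\psi_u$ is null. Call a linear space of forms \emph{admissible} for $\sZ$ if it is defined over $\Q$ and its positive definite cone is nonempty and contained in $\sZ$. The level set argument of Section \ref{sec:families} shows that the admissible spaces cover $\sZ$.

Fix an admissible $W\supset W'$ of maximal dimension, and fix a rational positive definite $T_0\in W$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $T_0$. Each form is $y\mapsto\langle Ay,y\rangle$ for a unique self-adjoint operator $A$. In this way $W$ corresponds to the real span $J_\R$ of a rational space $J$ of operators, and $1\in J$.

\begin{lemma}\label{le:jordan}
If $A\in J_\R$, then $A^2\in J_\R$.
\end{lemma}

\begin{proof}
By Poisson summation, there are periodic functions $\hat\psi_u$ such that
\[
\sum_y\psi_u(y)e^{-\pi T[y]}=(\det T)^{-1/2}\sum_y\hat\psi_u(y)e^{-\pi T^{-1}[y]}
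\]
for all $T>0$. Define $\hat\sZ$ from the $\hat\psi_u$ as $\sZ$ was defined from the $\psi_u$. Inversion interchanges $\sZ$ and $\hat\sZ$.

By Lemma \ref{le:baire}, the inverse of the positive cone of $W$ lies in a space $\hat W$ admissible for $\hat\sZ$. Likewise, the inverse of the positive cone of $\hat W$ lies in a space admissible for $\sZ$. The latter space contains $W$, and so equals $W$.

Let $\hat J_\R=\hat WT_0$. For $A\in J_\R$ and small $t$,
\[
(1-tA)^{-1}=1+tA+t^2A^2+\cdots\in\hat J_\R .
\]
Hence $A,A^2\in\hat J_\R$. The same expansion in the other direction gives $\hat J_\R\subset J_\R$.
\end{proof}

It follows that $J_\R$ is closed under $A\circ B:=AB+BA$, under polynomials in one element, and under
\[
ABA=\tfrac12\big(A\circ(A\circ B)-A^2\circ B\big).
\]

Let $Z$ be the set of elements of $J$ that commute with all of $J$. It is a commutative $\Q$-algebra of self-adjoint operators, and hence a product of fields. Let $E_1,\ldots,E_h$ be its primitive idempotents, and put $V_i:=E_iV'$. Then $J=\bigoplus_iE_iJ$. The spaces $V_i$ are orthogonal for every form in $W$, in particular for $S$.

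Number them so that $E_iJ_\R$ contains an operator of rank one exactly when $i\le r$.

\subsection{The two kinds of factors}

\begin{lemma}\label{le:sign}
Let $i\le r$ and $y,y'\in V_i$. If $T[y]=T[y']$ for all $T\in W$, then $y'=\pm y$.
\end{lemma}

\begin{proof}
Write $xz^*$ for the operator $y\mapsto\langle z,y\rangle x$. Choose $v\ne0$ with $vv^*\in E_iJ_\R$, and put $X:=J_\R v$. Since $A\,vv^*A=(Av)(Av)^*$, the space $J_\R$ contains $xx^*$ for every $x\in X$. Hence it contains every self-adjoint operator with image in $X$.

For $A\in J_\R$, $x\in X$ and $B=vx^*+xv^*$, we have
\[
(A\circ B)v=\langle v,v\rangle Ax+\langle x,v\rangle Av+BAv.
\]
The left side and the last two terms lie in $X$, so $Ax\in X$. The orthogonal projection $P$ onto $X$ therefore commutes with $J$, and it is a nonzero element of $(E_iZ)_\R$.

Let $z\in V_i$ be nonzero. Since $E_iZ$ is a field, the map $A\mapsto Az$ is injective on it. This map is defined over $\Q$, so it remains injective over $\R$. Thus $Pz\ne0$, and $P$ is injective on the rational space $V_i$.

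The hypothesis gives $\langle x,y\rangle^2=\langle x,y'\rangle^2$ for all $x\in X$. Hence $Py'=\pm Py$, and so $y'=\pm y$.
\end{proof}

\begin{lemma}\label{le:det}
Let $i>r$, and let $W^{(i)}$ be the space of Gram matrices of the forms in $W$ on a fixed basis of $\Z^K\cap V_i$. There is a positive integer $C_i$ such that $\det T$ divides $C_i\,\delta(T)^K$ for every nonsingular integral $T\in W^{(i)}$.
\end{lemma}

\begin{proof}
No real matrix in $W^{(i)}$ has a one-dimensional kernel. Otherwise the projection onto that kernel, being a polynomial in the corresponding operator on $(V_i)_\R$, would be a rank one element of $E_iJ_\R$. So all cofactors vanish at every real singular matrix in $W^{(i)}$.

Let $\Delta$ be a cofactor and let $g$ be an irreducible complex factor of $\det$, both regarded as polynomials on $W^{(i)}$. Write $T_0$ also for its restriction to $V_i$. The polynomial $g$ is homogeneous and $g(T_0)\ne0$. Hence $\lambda\mapsto g(T-\lambda T_0)$ has a root for each real $T$. That root is real because $T_0$ is positive definite, so it is also a root of $\Delta(T-\lambda T_0)$.

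The resultant of these two polynomials in $\lambda$ therefore vanishes identically in $T$. As $g(T-\lambda T_0)$ is irreducible, it divides $\Delta(T-\lambda T_0)$. Setting $\lambda=0$ gives $g\mid\Delta$.

Since $\det$ has degree at most $K$, it divides $\Delta^K$. Take coordinates from a $\Z$-basis of the integral matrices in $W^{(i)}$. The quotients $\Delta^K/\det$ have rational coefficients. A common denominator $C_i$ for all of them has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:null}]
There are finitely many possibilities for $(U,V_1,\ldots,V_h,\xi')$, which gives (i). Lemma \ref{le:det} gives (iii).

Call $y,y'\in V'$ equivalent if $T[y]=T[y']$ for all $T\in W$. Since $V'$ is countable, some positive definite $T\in W$ has exactly the equivalence classes as its level sets in $V'$. So each $\psi_u$ sums to zero on each class.

Equivalent vectors have equivalent components, because $J=\bigoplus_iE_iJ$. Their components therefore agree up to sign for $i\le r$, by Lemma \ref{le:sign}. They have the same $S$-length for $i>r$, because $S|_{V'}\in W$. Finally, $\varphi(\xi_U+u+y)=\psi_u(y)$. So each sum in (ii) is a sum of one $\psi_u$ over a union of classes, and it vanishes.
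\end{proof}

\section{Coefficient-vanishing results}\label{sec:proof}

If the congruence $\ba\cdot n\equiv w\pmod M$ has no solution, then Theorems \ref{th:family} and \ref{th:main} are trivial: take $\bj=0$ in the first and $U=V$ in the second. Below, $n_0$ denotes a solution, and $L:=\Z^K$.

\subsection{Families --- Theorem \ref{th:family}}

The product equals
\[
\sum_{n\in L}c(n)\,q^{\sum_i N_i\binom{n_i}2+\ba\cdot n},
\]
where $c$ takes the values $\pm1$ and is periodic modulo $4$. Use the inner product $\sum_iN_ix_iy_i$, put $\omega_i=a_i/N_i-\frac12$, and define $\Lambda$ and $\varphi$ by \eqref{eq:phi}. Theorem \ref{th:null} applies with $\xi=n_0+\omega$, and its constant $C$ depends only on $K$.

Take $d=2C$. By part (i) of that theorem,
\[
(a_i/N_i)_i=\bj/d+u\qquad\text{with }\bj\in L,\ u\in U.
\]
Passing to the new product multiplies the inner product by $\mu$ and replaces $\omega$ by $\omega+(k/\mu-1)u$. Also $\ba'\equiv k\ba\pmod M$, so the condition $\ba'\cdot n\equiv kw$ is equivalent to $\ba\cdot n\equiv w$. The desired relation is now \eqref{eq:translate}. \qed

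\subsection{Reflections --- Theorem \ref{th:main}}

Assume (ii). Multiply the theta series of \eqref{eq:fibre} by $q^{|x|^2}$ and sum over $x\in V_0^\perp$. The result is $|\Gamma|$ times the theta series of $\varphi$. Hence $\varphi$ is null.

Now assume (i). Write $Q(n)=\frac12H[n+\rho]+\text{const}$ and $\alpha:=H^{-1}\ba$, so that $\omega=\rho+\alpha/N$. Fix a positive integer $\nu$ for which $\nu H$, $\nu H^{-1}$ and $\nu\rho$ are integral. Rescale the inner product to $(x,y)=\nu\,x^{\mathsf T}Hy$. Then $L$ is an integral lattice, its dual satisfies $\nu^2L^*\subset L$, and $(\alpha,n)=\nu\,\ba\cdot n$.

Apply Theorem \ref{th:null} with $\xi=n_0+\omega$. The constant $C$ depends only on the shape. By part (i),
\begin{equation}\label{eq:alpha}
C\nu\,\alpha/N\in U+L.
\end{equation}
Put $d:=C\nu^2$. Pairing \eqref{eq:alpha} with vectors of $L\cap U^\perp$, we obtain
\begin{equation}\label{eq:short}
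\ba\cdot dn\equiv0\pmod N,\quad\text{and hence }dn\in\Lambda,\qquad\text{for all }n\in L\cap U^\perp.
\end{equation}

We next bound $\delta(S_i)$. Let $p_i$ be the projection onto $V_i$, and let $L_i:=L\cap V_i$. Since $L_i$ is primitive in $L$, we have $L_i^*=p_i(L^*)$. By \eqref{eq:short}, $dL_i\subset\Lambda_i$. Therefore $d\nu^2\Lambda_i^*\subset p_i(L)$.

The group $L/\Lambda$ is cyclic, say $L=\Lambda+\Z n_1$. With $B:=Cd\nu^2$, Theorem \ref{th:null}(i) gives
\[
B\Lambda_i^*\subset\Lambda_i+\Z\,Cp_i(n_1).
\]
So $B\cdot(\Lambda_i^*/\Lambda_i)$ is cyclic. This means that all invariant factors of $S_i$ except the last divide $B$. Their product is $\delta(S_i)$, and so $\delta(S_i)\le B^{K}$.

By Theorem \ref{th:null}(iii), the lattices $\Lambda_i$ with $i>r$ have bounded determinant. They are sublattices of the fixed lattice $L$, which has only finitely many sublattices of bounded determinant. Hence
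\[
V_0:=\bigoplus_{i>r}V_i
\]
belongs to a finite set of subspaces depending only on the shape.

It remains to examine the function \eqref{eq:fibre}. It has the following four properties.
\begin{itemize}[leftmargin=*]
\item It is null. Its sum over a sphere in $V_0$ is a multiple of the sum of $\varphi$ over a disjoint union of the sets in Theorem \ref{th:null}(ii).
\item It is supported on $C^{-2}(L\cap V_0)$, by Theorem \ref{th:null}(i).
\item It is invariant under $Dd(L\cap V_0)$, by \eqref{eq:short}.
\item Each of its values is a sum of at most $2^K$ values of $c$.
\end{itemize}
Only finitely many functions on the possible spaces $V_0$ have these properties. We take them as $\sE$. \qed

\subsection{Exponents and moduli --- Corollary \ref{coro:main}}

Keep the preceding notation. If $V_0\ne0$, then $L\cap V_0$ contains a nonzero vector $n$ of bounded size. By \eqref{eq:short}, the vector $dn$ solves the congruence in (i). This proves (i) once $C_0$ is large enough.

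For (ii), let $v\in D(L\cap U)$. Since $c(n+v)=c(n)$, relation \eqref{eq:translate} shows that the part of \eqref{eq:F} with $n\in n_0+v+\Lambda$ vanishes. Hence so does the part with $n\in n_0+\Lambda^+$, where $\Lambda^+:=\Lambda+D(L\cap U)$.

The map $n\mapsto\ba\cdot n$ identifies $L/\Lambda$ with $\Z/M\Z$. So $\Lambda^+$ is defined by $\ba\cdot n\equiv0\pmod{M'}$ for a divisor $M'$ of $M$. The hypothesis forces $M'=M$. Thus $M\mid D\,\ba\cdot u$ for every $u\in L\cap U$.

By \eqref{eq:alpha}, $C\nu\alpha=u+N\bj$ with $u\in U$ and $\bj\in L$. Here $u\in L$, because $\nu\alpha\in L$. Therefore
\[
DC\nu\,\ba^{\mathsf T}H^{-1}\ba=D\,\ba\cdot u+DN\,\ba\cdot\bj\equiv0\pmod M.
\]
It suffices to take $C_0$ divisible by $DC\nu$. \qed

\subsection{Three reflections --- Equation \eqref{eq:example}}\label{sec:example}

The vectors
\begin{align*}
\ba&=(15,35,20,23),&u_1&=(1,-1,1,0),\\
u_2&=(1,-2,-3,5),&u_3&=(10,3,-7,-5)
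\end{align*}
are pairwise orthogonal. Their squared lengths are $2379=3\cdot13\cdot61$, $3$, $39$ and $183$. Each $u_i$ has coordinate sum $1$, and
\[
u_1+u_2+u_3\equiv0\ (3),\quad \ba\equiv u_2-u_1\ (3),\quad\ba\equiv2u_2\ (13),\quad\ba\equiv32u_3\ (61).
\]

Let $\ba\cdot n\equiv443\pmod{2379}$. Put $m=2n-(1,1,1,1)$ and $y_i=u_i\cdot m$. The $y_i$ are odd, and $\ba\cdot m\equiv13\cdot61\pmod{2379}$. It follows that $13\mid y_2$, that $61\mid y_3$, and that $y_1,y_2,y_3$ are distinct modulo $3$.

Hence $|u_i|^2$ divides $y_i$ for exactly one $i$. For this $i$, the reflection
\[
n\longmapsto n-\frac{y_i}{|u_i|^2}\,u_i
\]
preserves the exponent of $q$ and reverses the sign $(-1)^{n_1+\cdots+n_4}$. It also preserves the choice of $i$. This proves \eqref{eq:example}. A similar piecewise use of sign changes underlies the isospectral lattices of Conway and Sloane \cite{CS}.

For large $N$, no linear isometry $g$ satisfies $\varphi\circ g=-\varphi$. Such a $g$ would preserve both $\Lambda$ and $\xi+\Lambda$, where $\xi=m/2+\ba/N$. Then $(g\ba-\ba)/N\in(2\cdot2379)^{-1}\Lambda$, which forces $g\ba=\ba$ when $N$ is large.

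So $g$ preserves $L\cap\ba^\perp$. This lattice has determinant $2379$, and is therefore generated by the $u_i$ and $(u_1+u_2+u_3)/3$. Its minimal vectors are $\pm u_1$, and their orthogonal complement in it is $\Z u_2\oplus\Z u_3$. Thus $gu_i=\pm u_i$. The extra generator forces the three signs to agree. They cannot all be $+$. If they are all $-$, then $g\xi-\xi=-m+(\ba\cdot m)\ba/2379$ is not integral, a contradiction.

\subsection{The Chern--Tang conjecture --- Theorem \ref{th:conj}}

We use the periodicity of Fourier coefficients that is familiar from the theory of Jacobi forms \cite[Section 5]{EZ}. Put $w=A+B$ and $j(x)=f(-x,-y/x)$, so that $j(1/x)=j(yx)=-x^{-1}j(x)$. By the triple product identity, the function
\[
\phi(x):=j(x^2)^A\bigg(\frac{j(x^2)}{j(-\epsilon x)}\bigg)^{2B}=\sum_{n\in\Z}h_n(y)x^n
\]
is holomorphic for $x\ne0$. It satisfies
\[
\phi(1/x)=-x^{-2w}\phi(x),\qquad\phi(yx)=y^{w-M}x^{-2M}\phi(x).
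\]
Equivalently, $h_{w+t}=-h_{w-t}$ and $h_{n+2M}=y^{n+M-w}h_n$.

The first relation gives $h_w=0$ and $h_{w+M}=-h_{w-M}$. The second gives $h_{w+M}=h_{w-M}$, so both vanish. By the second relation again, $h_n=0$ for all $n\equiv w\pmod M$. Now set $x=q^k$ and $y=q^{\mu M}$. \qed

\section{Conclusion}

For theta products of a given shape, changes of summation indices explain all coefficient-vanishing results with $M\mid N$, apart from finitely many underlying identities. All but finitely many of these results also admit free parameters. Three matters are left open.

First, we have not computed $d(K)$, $C_0$ or $\sE$. They come from Lemma \ref{le:cover}, whose proof supplies no numerical bound. They also depend on the number of factors, so a family with growing theta powers is covered one shape at a time.

Second, our argument needs a positive definite theta series. It covers quintuple products, but not general quotients with poles or Appell--Lerch sums.

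Third, the hypothesis $M\mid N$ marks a real change in difficulty. Let $\tau$ be Ramanujan's function and let $p$ be prime. By multiplicativity, the coefficients of $f(-q,-q^2)^{24}$ vanish on the class $p-1$ modulo $p^2$ exactly when $\tau(p)=0$. An explicit classification for unrestricted moduli would therefore have to settle Lehmer's problem.

\begin{thebibliography}{99}

\bibitem{AG} K. Alladi and B. Gordon, \emph{Vanishing coefficients in the expansion of products of Rogers--Ramanujan type}, Contemp. Math. \textbf{166} (1994), 129--139.

\bibitem{AB} G. E. Andrews and D. M. Bressoud, \emph{Vanishing coefficients in infinite product expansions}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 199--202.

\bibitem{BK} N. D. Baruah and M. Kaur, \emph{Some results on vanishing coefficients in infinite product expansions}, Ramanujan J. \textbf{53} (2020), 551--568.

\bibitem{BES} A. Bik, H. Eisenmann and B. Sturmfels, \emph{Jordan algebras of symmetric matrices}, Le Matematiche \textbf{76} (2021), 337--353.

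\bibitem{CT5} S. Chern and D. Tang, \emph{Vanishing coefficients in quotients of theta functions of modulus five}, Bull. Aust. Math. Soc. \textbf{102} (2020), 387--398.

\bibitem{CT} S. Chern and D. Tang, \emph{General coefficient-vanishing results associated with theta series}, Adv. in Appl. Math. \textbf{159} (2024), Paper No. 102742.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Four-dimensional lattices with the same theta series}, Internat. Math. Res. Notices (1992), no. 4, 93--96.

\bibitem{D1} T. Daniels, T. Huber, J. McLaughlin and D. Ye, \emph{The $p$-dissection of a product of quintuple products}, arXiv:2603.04666.

\bibitem{D2} T. Daniels, T. Huber, J. McLaughlin and D. Ye, \emph{Vanishing coefficients in products of quintuple products}, arXiv:2606.06701.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

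\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\bibitem{Hin} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem{Hir} M. D. Hirschhorn, \emph{Two remarkable $q$-series expansions}, Ramanujan J. \textbf{49} (2019), 451--463.

\bibitem{Jen} S. T. Jensen, \emph{Covariance hypotheses which are linear in both the covariance and the inverse covariance}, Ann. Statist. \textbf{16} (1988), 302--322.

\bibitem{Liu} J.-C. Liu, \emph{On the vanishing coefficients of odd powers of Ramanujan's theta functions}, Ramanujan J. \textbf{65} (2024), 45--52.

\bibitem{McL} J. Mc Laughlin, \emph{New infinite $q$-product expansions with vanishing coefficients}, Ramanujan J. \textbf{55} (2021), 733--760.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. \textbf{162} (2013), 731--765; arXiv:1103.3110.

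\bibitem{PZ} J. Pila and U. Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

\bibitem{RS} B. Richmond and G. Szekeres, \emph{The Taylor coefficients of certain infinite products}, Acta Sci. Math. (Szeged) \textbf{40} (1978), 347--369.

\bibitem{Shi} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{T1} D. Tang, \emph{Vanishing coefficients in some $q$-series expansions}, Int. J. Number Theory \textbf{15} (2019), 763--773.

\bibitem{T2} D. Tang, \emph{Vanishing coefficients in three families of products of theta functions}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{117} (2023), Paper No. 36.

\end{thebibliography}

\end{document}
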